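\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\renewcommand{\hom}{\operatorname{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\bl}{Bl}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Seifert matrices, Blanchfield pairings and Gordian distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl, Kitayama and Suzuki bounded the Gordian distance of two knots with coprime Alexander polynomials from below by the size of a hermitian matrix presenting the difference of their Blanchfield pairings.
We give a short proof of their theorem in which the $4$-dimensional argument is replaced by a system of linear equations read off from Seifert matrices.
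\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the lower bound for the Gordian distance due to Friedl, Kitayama and Suzuki~\cite{FKS22}.
The proof covers all of their coefficient rings and keeps track of the signs of the crossing changes.
It also shows that one matrix serves for all coefficient rings at once.

\subsection*{Blanchfield pairings and Gordian distance}

For oriented knots $J$ and $K$ in $S^3$, the \textit{Gordian distance} $d(J,K)$ is the length of a shortest sequence of crossing changes leading from $J$ to $K$.

Let $\Lambda=\Z[t,t^{-1}]$, with the involution $t\mapsto t^{-1}$, and let $R$ be an integral domain with involution and with quotient field $Q(R)$.
We only consider ring homomorphisms $\varphi\colon\Lambda\to R$ such that
\begin{equation}\label{eq_phi}
\varphi(t)\neq 1,\qquad \varphi(t^{-1})=\overline{\varphi(t)}.
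\end{equation}
Following \cite{FKS22}, such a $\varphi$ is \textit{admissible} if $R$ is a Noetherian unique factorization domain with the property
\begin{enumerate}
\item[(F)] the dual $\hom_R(H,R)$ of each finitely generated $R$-module $H$ is free.
\end{enumerate}
A subscript $0$ indicates reduction to the ring $R_0=R/(\varphi(t)-1)R$.

A knot $J$ whose Alexander polynomial satisfies $\varphi(\Delta_J)\neq0$ has a Blanchfield pairing $\bl_{J,\varphi}$ with values in $Q(R)/R$; see Section~\ref{subsec_blanchfield}.
A nonsingular hermitian $n\times n$-matrix $A$ over $R$ also determines a pairing, namely
\[
\lambda(A)\colon R^n/AR^n\times R^n/AR^n\to Q(R)/R,\quad (v,w)\mapsto \bar v^TA^{-1}w.
\]
Let $n_\varphi(J)$ be the least $n$ for which there is such an $A$ with $\lambda(A)\cong\bl_{J,\varphi}$ and with $A_0$ congruent over $R_0$ to a diagonal matrix whose diagonal entries are $\pm1$.

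\subsection*{The main theorem}

Let $-J$ denote the reversed mirror image of $J$, and $\sharp$ the connected sum.

\begin{thm}[{\cite[Theorem 1.1]{FKS22}}]\label{thm_main1}
Suppose that knots $J$, $K$ and an admissible homomorphism $\varphi\colon\Lambda\to R$ satisfy
\begin{equation}\label{eq_coprime}
\varphi(\Delta_J\Delta_K)\neq0,\qquad \varphi(\Delta_J)R+\varphi(\Delta_K)R=R.
\end{equation}
Then $d(J,K)\geq n_\varphi(-J\sharp K)$.
\end{thm}

The signed refinement \cite[Theorem 4.1]{FKS22} is contained in Theorem~\ref{thm_main2} below.
The case in which $\Delta_J=1$ and $\varphi$ is the identity is an earlier theorem of Borodzik and Friedl~\cite[Theorem 1.1]{BF15}.

\subsection*{The method and earlier work}

The proof in \cite{FKS22}, which builds on \cite{BF14,BF15}, turns the crossing changes into a cobordism between the $0$-surgeries on $J$ and $K$.
It computes the twisted homology of the cobordism and its boundary by universal coefficient spectral sequences, proves that a quotient of the second homology is free, and compares the absolute and relative intersection pairings with the Blanchfield pairing of the boundary.

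None of these steps is needed here.
Seifert matrices give hermitian matrices $B$ and $C$ over $Q(R)$ whose inverses describe $\bl_{K,\varphi}$ and $\bl_{J,\varphi}$.
If the knots differ by $n$ crossing changes, we can arrange that $C-B=PEP^T$, where $E$ is the diagonal $n\times n$-matrix of their signs.
The solutions over $R$ of
\[
Bu=Px,\qquad Cu=Py,\qquad y-x=EP^Tu
\]
form a free module of rank $n$, and the required matrix $A$ is the Gram matrix of the form $\bar x^TEy$ on this module.
Checking this takes one matrix identity and two uses of coprimality.
Beyond textbook facts, the only result quoted in the proof of Theorem~\ref{thm_main1} is the classical formula for the Blanchfield pairing of one knot in terms of a Seifert matrix~\cite{Ke75,Le77,FP17}.

For a single crossing change, Seifert matrices were used to constrain the Blanchfield pairing by Murakami~\cite{Mu90}, when one of the Alexander polynomials is $1$, and by Chen~\cite{C19}, who found an element of self-pairing $\pm\Delta_K/\Delta_J$.
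The idea of obtaining freeness from (F) comes from \cite{BF14,FKS22}, and our module of solutions takes over the role of the second homology of the cobordism.
The matrix identity is a relative of the Sherman--Morrison--Woodbury formula~\cite{Ha89}, and the choice of a basis of solutions resembles the coprime factorizations of linear control theory~\cite{V85}.

\subsection*{Organization}

Section~\ref{sec_pairing} expresses $\bl_{J,\varphi}$ through a Seifert matrix.
Section~\ref{sec_matrix} contains the algebraic argument, and Section~\ref{sec_main} applies it to crossing changes.
Section~\ref{sec_examples} carries out the construction in two examples.

\subsection*{Convention and notation}

We write $M^*=\overline{M}^T$ for a matrix $M$, and $\cong$ for isometry.
Nonsingular means that the determinant is nonzero, and empty matrices are allowed.
Pairings are conjugate-linear in the first variable.
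If $V$ is a Seifert matrix of $J$ of size $m$, then $\Delta_J=t^{-m/2}\det(tV-V^T)$, so that $\overline{\Delta_J}=\Delta_J$ and $\Delta_J(1)=1$.

\section{Blanchfield pairings and Seifert matrices}\label{sec_pairing}

The material of this section is standard.
We include the passage from $\Lambda$ to $R$ for completeness.

\subsection{Pairings given by matrices}

It is convenient to allow denominators in the definition of $\lambda$.
For a nonsingular hermitian $m\times m$-matrix $B$ over $Q(R)$ we put
\[
T(B)=R^m/(R^m\cap BR^m),\qquad \lambda(B)(v,w)=v^*B^{-1}w\in Q(R)/R.
\]
A vector $w\in R^m$ lies in $BR^m$ exactly when $v^*B^{-1}w\in R$ for all $v\in R^m$.
Hence $\lambda(B)$ is a well-defined hermitian pairing on $T(B)$, and it is \textit{nondegenerate}: only $0$ pairs trivially with every element.
When $B$ has entries in $R$, this is the pairing of the introduction.
Clearly $\lambda(B\oplus C)=\lambda(B)\oplus\lambda(C)$.

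\subsection{Blanchfield pairings}\label{subsec_blanchfield}

Let $X_J$ be the exterior of a knot $J$, and let $\varphi$ satisfy \eqref{eq_phi} and $\varphi(\Delta_J)\neq0$.
The pairing $\bl_{J,\varphi}$ on the twisted homology $H_1^\varphi(X_J;R)$ is defined by the maps
\[
H_1^\varphi(X_J;R)\to H_1^\varphi(X_J,\partial X_J;R)\to H^2_\varphi(X_J;R)\leftarrow H^1_\varphi(X_J;Q(R)/R),
\]
followed by evaluation.
The middle map is Poincar\'e duality.
The last one is the Bockstein map, which is bijective since $X_J$ is acyclic over $Q(R)$.
Explicitly, if a cocycle $\xi$ is dual to $v$, and $a\xi=\delta\eta$ for an $R$-valued cochain $\eta$ and a nonzero $a=\bar a\in R$, then
\begin{equation}\label{eq_chain}
\bl_{J,\varphi}(v,w)=a^{-1}\langle\eta,w\rangle\in Q(R)/R,
\end{equation}
where $\eta$ is evaluated on a cycle representing $w$.
For $\varphi=\mathrm{id}_\Lambda$ we write $\bl_J$.
The following formula goes back to Kearton~\cite{Ke75} and Levine~\cite{Le77}; see Friedl and Powell~\cite[Theorem 1.3]{FP17} for a proof from this definition.

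\begin{thm}\label{thm_seifert}
If $V$ is a Seifert matrix of $J$ of size $m$, then $\bl_J$ is isometric to the pairing $(v,w)\mapsto v^*(t-1)(tV-V^T)^{-1}w$ on $\Lambda^m/(tV-V^T)\Lambda^m$.
\end{thm}

\begin{rem}
We fix the overall sign of the Blanchfield pairing as in \cite{BF15,FKS22}, so that $t=-1$ gives $2\lambda(V+V^T)$.
In \cite{FP17} the sign is the opposite one and the two variables are exchanged.
The other sign would replace $A$ by $-A$ in Theorem~\ref{thm_main2}, and has no effect on $n_\varphi$ or on Theorem~\ref{thm_main1}.
\end{rem}

By \eqref{eq_phi} the following matrix over $Q(R)$ is defined and hermitian:
\[
B_\varphi(V)=\frac{\varphi(t)V-V^T}{\varphi(t)-1}.
\]

\begin{lem}\label{lem_seifert}
Let $V$ be a Seifert matrix of $J$, and suppose that $\varphi(\Delta_J)\neq0$.
Then $B=B_\varphi(V)$ is nonsingular, and:
\begin{enumerate}
\item $\varphi(\Delta_J)B^{-1}$ has entries in $(\varphi(t)-1)R$.
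\item $\bl_{J,\varphi}\cong\lambda(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\tau=\varphi(t)$ and $M=\tau V-V^T=(\tau-1)B$.
Then $\det M=\tau^{m/2}\varphi(\Delta_J)\neq0$ and $\varphi(\Delta_J)B^{-1}=(\tau-1)\tau^{-m/2}\adj M$, which gives (1).

For (2), compute the homology from a cell complex with one $0$-cell that is homotopy equivalent to $X_J$.
Its chain complex over $\Lambda$ has $C_0=\Lambda$ and $\partial C_1=(t-1)\Lambda$.
So $C_1=Z_1\oplus\Lambda e$, where $Z_1$ is the module of cycles and $\partial e=t-1$.
As $\tau-1$ is not a zero divisor, the cycles in $C_1\otimes_\Lambda R$ are exactly $Z_1\otimes_\Lambda R$.
Therefore $H_1^\varphi(X_J;R)=H_1(X_J;\Lambda)\otimes_\Lambda R$.

Since $\Delta_J$ annihilates $H_1(X_J;\Lambda)$, we may compute $\bl_J(v,w)$ by \eqref{eq_chain} with $a=\Delta_J$.
Poincar\'e duality is natural in the coefficients, so $\varphi\circ\xi$, $\varphi\circ\eta$ and $\varphi(\Delta_J)$ compute $\bl_{J,\varphi}(v\otimes1,w\otimes1)$.
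This value is thus the image of $\bl_J(v,w)$ under the map $\Delta_J^{-1}\Lambda/\Lambda\to Q(R)/R$ induced by $\varphi$.
By Theorem~\ref{thm_seifert}, $\bl_{J,\varphi}$ is isometric to the pairing $v^*B^{-1}w$ on $R^m/MR^m$.

It remains to see that $MR^m=R^m\cap BR^m$, and the inclusion $\subset$ is clear.
If $w\in R^m\cap BR^m$, then $MR^m$ contains both $(\tau-1)w$ and $\varphi(\Delta_J)w$.
As $\varphi(\Delta_J)\equiv1$ modulo $\tau-1$, it contains $w$.
\end{proof}

\section{Differences of hermitian matrices}\label{sec_matrix}

This section is pure algebra.
We show that when two hermitian matrices with coprime denominators in their inverses differ by a sum of $n$ signed squares, the difference of their pairings is presented by a matrix of size $n$.

\subsection{Presenting the difference}

Throughout the section, $B$ and $C$ are nonsingular hermitian $m\times m$-matrices over $Q(R)$ such that
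\begin{equation}\label{eq_difference}
C-B=PEP^*,
\end{equation}
where $P$ is an $m\times n$-matrix over $R$ and $E$ is a diagonal $n\times n$-matrix with diagonal entries $\pm1$.
We also fix nonzero elements $b=\bar b$ and $c=\bar c$ of $R$ such that $bB^{-1}$ and $cC^{-1}$ have entries in $R$.

\begin{prop}\label{prop_key}
If $R$ has property \textup{(F)} and $bR+cR=R$, then there is a nonsingular hermitian $n\times n$-matrix $A$ over $R$ such that:
\begin{enumerate}
\item $\lambda(A)\cong\lambda(B)\oplus\lambda(-C)$.
\item If $b_0=1$ and $(bB^{-1})_0=0$, then $A_0$ is congruent to $E$ over $R_0$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition~\ref{prop_key}}

The first lemma uses only (F), and the second only coprimality.

\begin{lem}\label{lem_basis}
If $R$ has property \textup{(F)}, then there are $n\times n$-matrices $X$, $Y$ and an $m\times n$-matrix $U$ over $R$ such that
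\begin{gather}
BU=PX,\qquad CU=PY,\qquad Y-X=EP^*U,\label{eq_system}\\
bR^n\subset XR^n,\qquad cR^n\subset YR^n.\label{eq_contain}
\end{gather}
\end{lem}

\begin{proof}
Let $L$ be the module of all $(x,y,u)\in R^n\oplus R^n\oplus R^m$ with
\[
Bu=Px,\qquad Cu=Py,\qquad y-x=EP^*u.
\]
Given the third equation, the first two are equivalent by \eqref{eq_difference}.
Over $Q(R)$ every $x$ therefore extends to exactly one solution, given by $u=B^{-1}Px$ and $y=x+EP^*u$.
So $L$ has rank $n$, and every $x\in bR^n$ extends to an element of $L$.
In the same way every $y\in cR^n$ extends to an element of $L$, by $u=C^{-1}Py$ and $x=y-EP^*u$.

After clearing denominators, $L$ is the kernel of a matrix $N$ over $R$.
It is thus the dual of the cokernel of $N^T$, and is free by (F).
Take the three components of the vectors of a basis of $L$ as the columns of $X$, $Y$ and $U$.
\end{proof}

\begin{lem}\label{lem_isometry}
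Suppose that $bR+cR=R$ and that matrices $X$, $Y$, $U$ over $R$ satisfy \eqref{eq_system} and \eqref{eq_contain}.
Then $A=X^*EY$ is nonsingular and hermitian, and $\lambda(A)\cong\lambda(B)\oplus\lambda(-C)$.
\end{lem}

\begin{proof}
By \eqref{eq_contain}, $X$ and $Y$ are nonsingular, and $bX^{-1}$ and $cY^{-1}$ have entries in $R$.
In particular $A$ is nonsingular.
Substituting $Y=X+EP^*U$, respectively $X=Y-EP^*U$, into $A$ and using \eqref{eq_system}, we obtain
\begin{equation}\label{eq_gram}
A=X^*EX+U^*BU=Y^*EY-U^*CU.
\end{equation}
So $A$ is hermitian.
Furthermore,
\begin{equation}\label{eq_inverse}
UA^{-1}U^*=(UY^{-1})E(UX^{-1})^*=C^{-1}PEP^*B^{-1}=B^{-1}-C^{-1}.
\end{equation}
Consider the homomorphisms
\[
f\colon R^m\to T(A),\ w\mapsto U^*w,\qquad
g\colon R^m\to T(B)\oplus T(-C),\ w\mapsto(w,w).
\]
Equation~\eqref{eq_inverse} says that $\lambda(A)$ and $\lambda(B)\oplus\lambda(-C)$ pull back under $f$ and $g$ to the same pairing $\beta$ on $R^m$.

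The map $g$ is onto.
Indeed, $b$ annihilates $T(B)$ and $c$ annihilates $T(-C)$, so if $pb+qc=1$, then $g(qcv+pbw)=(v,w)$.

The map $f$ is onto as well.
Since $BU=PX$ has entries in $R$, \eqref{eq_gram} shows that $AR^n+U^*R^m$ contains $X^*EXR^n$.
The latter contains $b^2R^n$, because $b^2(X^*EX)^{-1}=(bX^{-1})E(bX^{-1})^*$ has entries in $R$.
Likewise $AR^n+U^*R^m$ contains $Y^*EYR^n\supset c^2R^n$.
As $b^2R+c^2R=R$, it is all of $R^n$.

The pairings on the two targets are nondegenerate.
Hence the kernels of the surjections $f$ and $g$ are both equal to $\{w\in R^m\mid\beta(v,w)=0\text{ for all }v\}$, and $f(w)\mapsto g(w)$ is an isometry.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_key}]
The two lemmas give (1) with $A=X^*EY$.
Under the assumptions of (2), the identities $X(bX^{-1})=bI$ and $bU=(bB^{-1})PX$ show that
\begin{equation}\label{eq_reduction}
X_0\text{ is invertible},\qquad U_0=0.
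\end{equation}
Then $Y_0=X_0$ by \eqref{eq_system}, and $A_0=X_0^*EX_0$.
\end{proof}

\section{Proof of the main theorem}\label{sec_main}

Along with Theorem~\ref{thm_main1} we prove a signed version.
The \textit{sign} of a crossing change is the sign of the crossing it produces.
In this section $K$ is obtained from $J$ by $n$ crossing changes with signs $\epsilon_1,\dots,\epsilon_n$, and $E$ is the diagonal matrix with these entries.

\begin{thm}\label{thm_main2}
There is a hermitian $n\times n$-matrix $A$ over $\Lambda$ such that:
\begin{enumerate}
\item For every integral domain $R$ with involution and every $\varphi\colon\Lambda\to R$ satisfying \eqref{eq_phi} and \eqref{eq_coprime}, the matrix $\varphi(A)$ is nonsingular and $\lambda(\varphi(A))\cong\bl_{-J\sharp K,\varphi}$.
\item $A(1)=E$, and consequently $\varphi(A)_0=E$.
\end{enumerate}
\end{thm}

For admissible $\varphi$ this gives \cite[Theorem 4.1]{FKS22}.
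The geometric input for both theorems is the following familiar fact; compare \cite{Liv20} for one crossing change.

\begin{prop}\label{prop_crossing}
The knots $J$ and $K$ have Seifert matrices $V_J$ and $V_K$ of the same size $m$ such that $V_J-V_K=PEP^T$ for some integral $m\times n$-matrix $P$.
\end{prop}

\begin{proof}
A crossing change takes place in a thin neighborhood of an arc meeting the knot only in its endpoints.
Carry the arcs of the changes already made along the ambient isotopies between the changes.
By general position each new arc can be taken disjoint from them.
The changes then take place in disjoint balls, and after shrinking these balls they become changes of $n$ distinct crossings in a single diagram of $J$.

Apply Seifert's algorithm to this diagram and to the changed one.
The two surfaces agree except for a full twist in each of the bands at the $n$ crossings, and we use this to identify their first homology groups.
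The $i$-th twist amounts to adding two crossings of sign $\epsilon_i$ between the edges of the band, which run in opposite directions.
It therefore adds two crossings of sign $-\epsilon_i$ between any two strands running along the band in the same direction.
Let $p_i(\alpha)$ be the algebraic number of times a cycle $\alpha$ runs along the $i$-th band.
Then in passing from $J$ to $K$ the Seifert form $\lk(\alpha,\gamma^+)$ changes by $-\sum_i\epsilon_ip_i(\alpha)p_i(\gamma)$.
Choose a homology basis $\alpha_1,\dots,\alpha_m$ and put $P_{ji}=p_i(\alpha_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main1}]
With $V_J$, $V_K$ and $P$ as in Proposition~\ref{prop_crossing}, put
\begin{equation}\label{eq_data}
B=B_\varphi(V_K),\quad C=B_\varphi(V_J),\quad b=\varphi(\Delta_K),\quad c=\varphi(\Delta_J).
\end{equation}
Since $PEP^T$ is integral and symmetric, $C-B=PEP^*$.
By Lemma~\ref{lem_seifert}~(1) the entries of $bB^{-1}$ and $cC^{-1}$ lie in $(\varphi(t)-1)R$, and $b_0=1$ because $\Delta_K(1)=1$.
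As $V_K\oplus(-V_J)$ is a Seifert matrix of $-J\sharp K$, Lemma~\ref{lem_seifert}~(2) gives
\begin{equation}\label{eq_sum}
\bl_{-J\sharp K,\varphi}\cong\lambda(B)\oplus\lambda(-C).
\end{equation}
Proposition~\ref{prop_key} now shows that $n_\varphi(-J\sharp K)\leq n$, and we may take $n=d(J,K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main2}]
We choose the basis over $\Lambda$ and specialize afterwards.
The ring $\Lambda$ has property (F), since it has global dimension $2$ and its finitely generated projective modules are free; see \cite[Lemma 2.1]{BF14}.
Lemma~\ref{lem_basis} requires no coprimality, so it applies to the data \eqref{eq_data} for $\mathrm{id}_\Lambda$ and gives matrices $X$, $Y$, $U$ over $\Lambda$.
As in \eqref{eq_reduction}, $X(1)$ is invertible over $\Z$ and $U(1)=0$.
Multiplying all three matrices on the right by $X(1)^{-1}$ preserves \eqref{eq_system} and \eqref{eq_contain}, and arranges that $X(1)=Y(1)=I$.
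(A similar normalization is made in \cite[Section 2]{BF15}.)
Then $A=X^*EY=X^*EX+U^*BU$ is hermitian, and $A(1)=E$.

Now let $\varphi$ be as in (1).
Once multiplied by $t-1$, the equations \eqref{eq_system} involve only matrices over $\Lambda$, and \eqref{eq_contain} says that $XX'=\Delta_KI$ and $YY'=\Delta_JI$ for some matrices $X'$, $Y'$ over $\Lambda$.
Hence $\varphi(X)$, $\varphi(Y)$, $\varphi(U)$ satisfy \eqref{eq_system} and \eqref{eq_contain} for the data \eqref{eq_data} belonging to $\varphi$.
Neither Lemma~\ref{lem_isometry} nor \eqref{eq_sum} uses admissibility, and together they give (1).
\end{proof}

\section{Examples}\label{sec_examples}

Let $K_k$ be the twist knot with Seifert matrix
\[
V_k=\begin{pmatrix}-k&1\\0&-1\end{pmatrix},
\]
so that $\Delta_{K_k}=1-kz$ with $z=2-t-t^{-1}$.
Here $K_{-1}$ is the figure eight knot, $K_0$ the unknot and $K_1$ the right-handed trefoil.
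One positive crossing change turns $K_{k-1}$ into $K_k$.

\begin{exmp}
Let $(J,K)=(K_{k-1},K_k)$ and $R=\Lambda$.
Condition \eqref{eq_coprime} holds since $k\Delta_J-(k-1)\Delta_K=1$.
We have $P=(1,0)^T$ and $E=(1)$, and \eqref{eq_system} and \eqref{eq_contain} are satisfied by
\[
X=(\Delta_K),\qquad Y=(\Delta_J),\qquad U=(z,\,1-t^{-1})^T.
\]
Thus $\bl_{-J\sharp K}$ is presented by the $1\times1$-matrix $(\Delta_J\Delta_K)$.
\end{exmp}

\begin{exmp}
Let $(J,K)=(K_{-1},K_1)$, and let $\varphi\colon\Lambda\to\Z$ send $t$ to $-1$.
Then $b=-3$, $c=5$ and $E=I$, and
\[
B=\frac12\begin{pmatrix}-2&1\\1&-2\end{pmatrix},\quad
C=\frac12\begin{pmatrix}2&1\\1&-2\end{pmatrix},\quad
P=\begin{pmatrix}1&1\\0&0\end{pmatrix}.
\]
A vector $x\in\Z^2$ extends to an element of $L$ exactly when $3$ divides $x_1+x_2$.
We may therefore take
\[
X=\begin{pmatrix}1&2\\2&1\end{pmatrix},\quad
Y=-\begin{pmatrix}3&2\\2&3\end{pmatrix},\quad
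U=-\begin{pmatrix}4&4\\2&2\end{pmatrix},\quad
A=-\begin{pmatrix}7&8\\8&7\end{pmatrix}.
\]
The matrix $A$ has determinant $-15$, reduces to the identity modulo $2$, and presents $\bl_{-J\sharp K,\varphi}$.
\end{exmp}

\begin{thebibliography}{FKS22}

\bibitem[BF14]{BF14} M.~Borodzik and S.~Friedl,
\textit{On the algebraic unknotting number},
Trans.\ London Math.\ Soc.\ \textbf{1} (2014), no.~1, 57--84.

\bibitem[BF15]{BF15} M.~Borodzik and S.~Friedl,
\textit{The unknotting number and classical invariants, I},
Algebr.\ Geom.\ Topol.\ \textbf{15} (2015), no.~1, 85--135.

\bibitem[C19]{C19} J.~Chen,
\textit{Algebraic Gordian distance},
J.\ Knot Theory Ramifications \textbf{28} (2019), no.~4, 1950024.

\bibitem[FKS22]{FKS22} S.~Friedl, T.~Kitayama and M.~Suzuki,
\textit{Blanchfield pairings and Gordian distance},
arXiv:2208.13327.

\bibitem[FP17]{FP17} S.~Friedl and M.~Powell,
\textit{A calculation of Blanchfield pairings of $3$-manifolds and knots},
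Mosc.\ Math.\ J.\ \textbf{17} (2017), no.~1, 59--77; arXiv:1512.04603.

\bibitem[Ha89]{Ha89} W.~W.~Hager,
\textit{Updating the inverse of a matrix},
SIAM Rev.\ \textbf{31} (1989), no.~2, 221--239.

\bibitem[Ke75]{Ke75} C.~Kearton,
\textit{Blanchfield duality and simple knots},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{202} (1975), 141--160.

\bibitem[Le77]{Le77} J.~Levine,
\textit{Knot modules. I},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{229} (1977), 1--50.

\bibitem[Liv20]{Liv20} C.~Livingston,
\textit{Signature invariants related to the unknotting number},
Pacific J.\ Math.\ \textbf{305} (2020), no.~1, 229--250.

\bibitem[Mu90]{Mu90} H.~Murakami,
\textit{Algebraic unknotting operation},
Questions Answers Gen.\ Topology \textbf{8} (1990), no.~1, 283--292.

\bibitem[V85]{V85} M.~Vidyasagar,
\textit{Control system synthesis: a factorization approach},
MIT Press, Cambridge, MA, 1985.

\end{thebibliography}

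\end{document}
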